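# Random states from monotone metrics: extremality of the Bures–Hall ensemble and universality of entropy fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random density matrices induced by Petz's monotone metrics, a family that includes the Bures–Hall ensemble. We prove that in every dimension a Bures–Hall spectrum can be coupled with the spectrum from any other normalizable monotone metric so that the former is almost surely majorized by the latter. Bures–Hall is therefore the most entangled of these ensembles for every Schur-concave measure of entanglement. We then treat all metrics that satisfy a convexity condition, among them the Bures, Wigner–Yanase–Dyson and Bogoliubov–Kubo–Mori metrics. For these we obtain the limiting spectral moments of real order and their Gaussian fluctuations. In dimension $m$, the average von Neumann entropy under the Riemannian volume is $\ln m-c_f+o(1)$, with an explicit constant $c_f$ that depends on the metric. The fluctuations do not depend on the metric: $m(S-\mathbb ES)$ always converges to a Gaussian of variance $1/2$.

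*Keywords:* Bures–Hall ensemble, majorization, monotone metrics, quantum entanglement, spectral moments, von Neumann entropy

## 1. Introduction

For a bipartite pure state whose reduced density matrix $\rho$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_m$, entanglement is commonly quantified by the spectral moments and the von Neumann entropy,
$$\operatorname{tr}\rho^k=\sum_{i=1}^m\lambda_i^k,\qquad S=-\sum_{i=1}^m\lambda_i\ln\lambda_i .$$
For random states, their statistics have been computed one ensemble at a time. In the Hilbert–Schmidt ensemble, the mean entropy is given by Page's formula [1], and all cumulants are accessible recursively [2]. In the Bures–Hall ensemble [3], the mean entropy and purity were conjectured by Sarkar and Kumar [4] and proved in [5]. The variance and skewness followed in [6, 7], and a Gaussian limit was conjectured in [6]. Wei, Huang and Wei [8] recovered the two means from a recurrence for spectral moments of real order.

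A third ensemble, induced by the Bogoliubov–Kubo–Mori (BKM) metric, was introduced by Miller [9]. He found its asymptotic mean entropy, observed Gaussian fluctuations numerically, and left concentration of the entropy as a conjecture. Sohail and Wei [10] obtained the exact mean. Both works find that the mean entropy increases from BKM to Bures–Hall to Hilbert–Schmidt, through asymptotics and simulation in [9] and by evaluating exact formulas in [10].

The Bures and BKM metrics are two members of the infinite family of metrics that contract under quantum channels. In this work we ask how the ensembles of this family compare, and which of their entanglement statistics depend on the metric. The exact methods above rely on determinantal or Pfaffian structure, which is not known for a general metric. Our arguments use monotonicity and convexity instead.

The ensembles are defined as follows. By Petz's theorem [11], the monotone metrics are
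$$ds^2=\sum_{i,j}\frac{|d\rho_{ij}|^2}{M_f(\lambda_i,\lambda_j)},\qquad M_f(x,y)=yf(x/y),$$
where $f>0$ is operator monotone on $(0,\infty)$ with $f(1)=1$ and $f(x)=xf(1/x)$. Such an $f$ is analytic, increasing and concave. For $\alpha>-1$, the *$f$-ensemble* has eigenvalue density proportional to
$$\delta\Big(1-\sum_{i=1}^m\lambda_i\Big)\prod_{i<j}\frac{(\lambda_i-\lambda_j)^2}{M_f(\lambda_i,\lambda_j)}\prod_{i=1}^m\lambda_i^{\alpha},\qquad\lambda_1>\dots>\lambda_m>0,\tag{1}$$
whenever this is normalizable, which is not always the case [12]. The value $\alpha=-1/2$ gives the Riemannian volume. For $f(x)=(1+x)/2$ and $\alpha=n-m-1/2$, (1) is the Bures–Hall ensemble with an environment of dimension $n$. Replacing $M_f$ by $1$ gives the Hilbert–Schmidt ensemble with exponent $\alpha$.

As in [5, 8], we also use the unconstrained variables $x_i=\theta\lambda_i$. Here $\theta$ is independent of $\lambda$ and has the gamma law with shape parameter
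$$d=\tfrac12m(2\alpha+m+1).$$
Their density is (1) with the delta function replaced by $\prod_ie^{-x_i}$. We write $R_k=\sum_ix_i^k$.

For the large-dimensional results, define the even function
$$K(t)=\ln\frac{e^{t/2}f(e^t)}{(e^t-1)^2}.$$
We call $f$ *admissible* if $K$ is convex on $(0,\infty)$ and $K'(t)\to-1/2$ as $t\to\infty$. Given convexity, the second condition is equivalent to finiteness of the Riemannian volume in every dimension (Section 3). The Bures, BKM, Wigner–Yanase–Dyson and power-mean metrics are admissible (Appendix A). Put
$$\sigma(\xi)=1+\int_{\mathbb R}(1-\cos\xi t)K''(t)\,dt .\tag{2}$$

Our main results are the following.

- **Extremality (Theorem 1).** For every $m$ and every normalizable $f$, admissible or not, there is a coupling with $\lambda^{\rm HS}\prec\lambda^{\rm BH}\prec\lambda^{f}$ almost surely, where $\prec$ denotes majorization. The Sarkar–Kumar formulas are thus sharp bounds for all monotone metrics.
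- **Spectral moments (Theorems 2 and 3).** For admissible $f$ and any finite limit of $\alpha/m$, the spectral moments converge and have jointly Gaussian fluctuations with an explicit covariance.
- **Entropy (Theorem 4).** For admissible $f$ and $\alpha=o(m)$,
$$\mathbb ES=\ln m-c_f+o(1),\qquad c_f=\ln2-\frac12+\frac2\pi\int_0^\infty\frac{\ln\sigma(\xi)}{(1+\xi^2)^2}\,d\xi,\tag{3}$$
$$m(S-\mathbb ES)\Longrightarrow\mathcal N(0,1/2).\tag{4}$$
A Gaussian limit also holds when $\alpha$ is proportional to $m$.

The conjectures of [6] and [9] are two special cases of the last result. We make no large-dimensional claim for non-admissible metrics, and we obtain no rates of convergence.

Several ideas come from elsewhere. Correlation inequalities were derived from order-preserving dynamics by Harris [13] and by Herbst and Pitt [14], and our coupling uses the noise of Fleming–Viot flows [15]. The Wiener–Hopf method was applied to particular scale-invariant equilibrium problems in [16]. The Christoffel–Darboux argument in Proposition 2 is that of de Branges [17]. Proving a central limit theorem by tilting is due to Johansson [18], and convexity has been used to control variances in [19–21]. Earlier central limit theorems cover analytic mean-field interactions [22] and biorthogonal ensembles with recurrences [23]. They do not include a general $M_f$, which is typically singular at the origin, where the spectrum accumulates.

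Section 2 constructs a diffusion that preserves majorization and proves Theorem 1. Section 3 treats spectral moments in large dimension. Section 4 applies these results to the entanglement entropy, and Appendix A lists explicit cases.

## 2. Order-preserving diffusion and majorization of ensembles

### 2.1. The Bures–Hall diffusion

Fix $m\ge2$ and $\alpha>-1$. In this section $p$ is the Bures–Hall density, and $\mathbb E$, $L^1$, $L^2$ refer to it. On
$$E=\Big\{\lambda_1>\dots>\lambda_m\ge0,\ \sum_i\lambda_i=1\Big\}$$
we use the coordinates $\Lambda_k=\lambda_1+\dots+\lambda_k$, $1\le k<m$, and write $\partial_k=\partial/\partial\Lambda_k$. Then $\lambda\prec\lambda'$ means $\Lambda_k\le\Lambda'_k$ for all $k$. A function is Schur-convex if it is nondecreasing in this order. Set
$$D_{kl}=\min(\Lambda_k,\Lambda_l)-\Lambda_k\Lambda_l,\qquad X_k=\sum_lD_{kl}\partial_l,\qquad D(F,G)=\sum_k(X_kG)\,\partial_kF .$$
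One checks that
$$X_k\ln\lambda_i=\mathbf 1_{i\le k}-\Lambda_k.\tag{5}$$
Hence $X_k$ is the partial derivative with respect to $\ln(\lambda_k/\lambda_{k+1})$, the other consecutive ratios being fixed. We call a function *ratio-increasing* if it is nondecreasing in each of these ratios.

Consider the operator
$$L=p^{-1}\sum_{k,l}\partial_k\,pD_{kl}\,\partial_l=\sum_{k,l}D_{kl}\partial_k\partial_l+\sum_kb_k\partial_k .$$
Using (5) and $\sum_l\partial_lD_{kl}=k-m\Lambda_k$, we find
$$b_k=\frac dm(k-m\Lambda_k)+\sum_{i\le k<j}\omega(\lambda_i,\lambda_j),\qquad\omega(x,y)=\frac12+\frac{2y}{x-y}+\frac y{x+y}.$$

**Lemma 1.** *The drift $b$ is smooth on $E$, and $\partial_lb_k\ge0$ for $l\ne k$.*

*Proof.* For $x>y\ge0$,
$$\omega_{xx}=\frac{4y}{(x-y)^3}+\frac{2y}{(x+y)^3}\ge0,\qquad\omega_{yy}=\frac{4x}{(x-y)^3}-\frac{2x}{(x+y)^3}\ge0 .$$
Also $\partial_l=\partial/\partial\lambda_l-\partial/\partial\lambda_{l+1}$. For $l<k$ this gives $\partial_lb_k=\sum_{j>k}[\omega_x(\lambda_l,\lambda_j)-\omega_x(\lambda_{l+1},\lambda_j)]\ge0$. For $l>k$ it gives $\partial_lb_k=\sum_{i\le k}[\omega_y(\lambda_i,\lambda_l)-\omega_y(\lambda_i,\lambda_{l+1})]\ge0$. ∎

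Let $L_0$ be defined like $L$, with $p$ replaced by the Dirichlet density $p_0\propto\prod_i\lambda_i^\alpha$. This is the Wright–Fisher operator. Its martingale problem on the closed simplex is well posed, and the process is reversible for $p_0$ [24, Chapters 8 and 10].

The function $h=(p/p_0)^{1/2}$ is smooth and positive on $E$, and $L=L_0+2D(\ln h,\cdot)$. By Girsanov's theorem, the martingale problem for $L$ is well posed up to the exit time $\zeta$ from $E$. Its killed semigroup is
$$U_tF=h^{-1}\,\mathbb E^{L_0}\Big[(hF)(\Lambda(t))\exp\Big(-\int_0^t\frac{L_0h}{h}(\Lambda(s))\,ds\Big);\ t<\zeta\Big],$$
which is symmetric in $L^2$ by reversibility. Dynkin's formula therefore gives
$$\mathbb E\big[G\,(U_tF-F)\big]=\int_0^t\mathbb E\big[(LG)\,U_sF\big]\,ds\tag{6}$$
for bounded measurable $F$ and $G\in C_c^\infty(E)$. Such a $G$ need not vanish on the face $\lambda_m=0$.

Call $G$ *regular* if it is a smooth function of $(r_1,\dots,r_{m-1})\in[0,1]^{m-1}$, where $r_k=\lambda_{k+1}/\lambda_k$.

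**Lemma 2.** *If $G$ is regular, then $LG\in L^1$, (6) holds, and $\mathbb E[(LG)F]=-\mathbb E[D(F,G)]$ for every $F\in C^\infty(\mathbb R^{m-1})$. Moreover, $\zeta=\infty$ almost surely for all starting points in a set $E_0$ of full measure.*

*Proof.* Let $q_{ij}=(\lambda_i-\lambda_j)^2/(\lambda_i+\lambda_j)\le1$, so that $p\propto p_0\prod_{i<j}q_{ij}$. In the variables $\lambda$, the second-order coefficients of $L$ are $\lambda_i\delta_{ij}-\lambda_i\lambda_j$. The drift is bounded by $C\sum_{i<j}(\lambda_i+\lambda_j)/(\lambda_i-\lambda_j)$.

Both $(\lambda_i+\lambda_j)/(\lambda_i-\lambda_j)$ and $1/(\lambda_i-\lambda_j)$ are at most $1/q_{ij}$, and their product equals $1/q_{ij}$. It follows that
$$|LG|+D(G,G)\le C\prod_{i<j}q_{ij}^{-1}\in L^1$$
for $G=\ln(\lambda_i-\lambda_j)$. The same bound holds for $G=r_k$, because its first derivatives and its second-order terms are $O(1/\lambda_k)$. By the chain rule it holds for all regular $G$.

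Put $W=-\sum_{i<j}\ln(\lambda_i-\lambda_j)$ and $\chi_N=\chi(W/N)$, where $\chi$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Then $\chi_N\in C_c^\infty(E)$, and both $L\chi_N$ and $D(\chi_N,\chi_N)$ tend to $0$ in $L^1$. Hence $L(\chi_NG)\to LG$ in $L^1$, and (6) extends to $G$.

Integration by parts for $\chi_NG$ produces no term on the face $\lambda_m=0$, since $pD_{m-1,l}=O(\lambda_m^{\alpha+1})$. Letting $N\to\infty$ gives the stated identity. Finally, (6) with $F=G=1$ shows that $U_t1=1$ almost everywhere. ∎

**Lemma 3.** *If $F$ is bounded and Schur-convex, then $U_tF$ is Schur-convex on $E_0$.*

*Proof.* Take starting points $\Lambda\le\Lambda'$ in $E_0$. We run two $L$-diffusions jointly, so that any two of the $2(m-1)$ coordinates, with current values $x$ and $y$, have covariation rate $2(\min(x,y)-xy)$. This matrix is a multiple of a Brownian bridge covariance, so it is positive semidefinite.

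The coefficients are continuous. A weak solution therefore exists until the first time $\zeta_\varepsilon$ at which an eigenvalue gap of either copy reaches $\varepsilon$. For the construction, replace $\Lambda_{m-1}$ by $\min(\Lambda_{m-1},1)$ in the coefficients, and likewise for $\Lambda'$. Then $\lambda_m$ has no noise and drift $\alpha+1>0$ whenever $\lambda_m\le0$, so it stays nonnegative.

The difference $\Delta_k=\Lambda_k-\Lambda_k'$ satisfies $d\langle\Delta_k\rangle\le2|\Delta_k|\,dt$. Its local time at $0$ therefore vanishes [25, Chapter IX, §3]. The part of $E$ where all gaps are at least $\varepsilon$ is compact and convex, so Lemma 1 gives
$$\mathbf 1_{\Delta_k>0}\big(b_k(\Lambda)-b_k(\Lambda')\big)\le C_\varepsilon\sum_l\Delta_l^+ .$$
Tanaka's formula and Gronwall's inequality now show that $\Delta_k^+=0$ up to time $\zeta_\varepsilon$. Since both starting points lie in $E_0$, the probability of $\zeta_\varepsilon\le t$ tends to $0$ with $\varepsilon$. Hence $U_tF(\Lambda)\le U_tF(\Lambda')$. ∎

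### 2.2. Correlation inequality and majorization

**Proposition 1.** *In the Bures–Hall ensemble, if $F$ is bounded and Schur-convex and $G\in L^1$ is ratio-increasing, then*
$$\mathbb E[FG]\ge\mathbb E[F]\,\mathbb E[G].$$

*Proof.* Monotone functions are continuous almost everywhere. By truncation and mollification in the variables $r_k$, we may therefore assume that $G$ is regular with $X_kG\ge0$ for all $k$.

For every smooth nondecreasing $\tilde F$ on $\mathbb R^{m-1}$, Lemma 2 gives
$$\mathbb E[(LG)\tilde F]=-\sum_k\mathbb E[(X_kG)\,\partial_k\tilde F]\le0 .$$
By Lemma 3, the restriction of $U_sF$ to $E_0$ extends to a bounded nondecreasing function on $\mathbb R^{m-1}$. Mollifying this extension gives $\mathbb E[(LG)U_sF]\le0$. Then (6) yields $\mathbb E[G\,U_tF]\le\mathbb E[GF]$.

By the spectral theorem, $U_tF$ converges in $L^2$ to a bounded invariant function $F_\infty$. Jensen's inequality gives $U_tF_\infty^2\ge F_\infty^2$, and the two sides have the same mean, so $F_\infty^2$ is also invariant. By (6) and elliptic regularity, both functions are smooth in the interior of $E$ and are annihilated by $L$. Thus $D(F_\infty,F_\infty)=0$, and $F_\infty$ is the constant $\mathbb EF$. Letting $t\to\infty$ proves the claim. ∎

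Since $D_{kl}\ge0$, Schur-convex functions are ratio-increasing. In particular, any two bounded Schur-convex functions are nonnegatively correlated.

**Theorem 1.** *Let $m\ge2$ and $-1<\alpha'\le\alpha\le\alpha''$. Let $f$ define any monotone metric for which (1) is normalizable with exponent $\alpha'$. Then the Hilbert–Schmidt ensemble with exponent $\alpha''$, the Bures–Hall ensemble with exponent $\alpha$, and the $f$-ensemble with exponent $\alpha'$ can be coupled so that*
$$\lambda^{\rm HS}\prec\lambda^{\rm BH}\prec\lambda^f\quad\text{almost surely.}$$

*Proof.* The density of the $f$-ensemble relative to $p$ is proportional to
$$G_f=\prod_{i<j}\frac{\lambda_i+\lambda_j}{M_f(\lambda_i,\lambda_j)}\prod_i\lambda_i^{\alpha'-\alpha}.$$
The function $s\mapsto M_f(s,1-s)$ is concave and symmetric about $1/2$. Each pair factor is therefore nondecreasing in $\lambda_i/\lambda_j$, which is a product of consecutive ratios. Moreover $X_k\sum_i\ln\lambda_i=k-m\Lambda_k\le0$. So $G_f$ is ratio-increasing.

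The density of the Hilbert–Schmidt ensemble relative to $p$ is proportional to
$$G_{\rm HS}=\prod_{i<j}(\lambda_i+\lambda_j)\prod_i\lambda_i^{\alpha''-\alpha}.$$
From (5) and $m\Lambda_k-k=\sum_{i\le k<j}(\lambda_i-\lambda_j)$, we obtain
$$X_k\sum_{i<j}\ln(\lambda_i+\lambda_j)=\frac12\sum_{i\le k<j}(\lambda_i-\lambda_j)\Big(\frac1{\lambda_i+\lambda_j}-(m-1)\Big).$$
Each summand is concave in $\lambda_i$. The sum therefore does not decrease when $\lambda_1,\dots,\lambda_k$ are replaced by their average $\bar\lambda$. For $j>k$ we have $\bar\lambda\ge\lambda_j$ and
$$\bar\lambda+\lambda_j\ge\frac{1-\lambda_m}{m-1}+\lambda_m\ge\frac1{m-1}.$$
The sum is thus nonpositive, and $-G_{\rm HS}$ is ratio-increasing.

Proposition 1 now gives $\mathbb E_{\rm HS}F\le\mathbb E_{\rm BH}F\le\mathbb E_fF$ for all bounded Schur-convex $F$. For a closed partial order on a Polish space, such inequalities are equivalent to the existence of an ordered coupling [26]. ∎

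## 3. Green operator and spectral moments

From now on $f$ is admissible. Put
$$A(t)=-K'(t)=\coth\frac t2+\frac12-\frac{e^tf'(e^t)}{f(e^t)}.$$
This function is odd. On $(0,\infty)$ it decreases to $1/2$ and satisfies $A(t)\le2/t+3/2$.

The function $K(t)+2\ln|t|$ is smooth. Concavity and Löwner's integral representation give $xf'\le f$ and $x|f''|\le2f'$. Hence $K''(t)-2/t^2$ is bounded and integrable on $\mathbb R$, and so $\sigma(\xi)\asymp1+|\xi|$.

The variables $t_i=\ln(x_i/m)$ have density proportional to $e^{-H}$ on $t_1>\dots>t_m$, where
$$H=\sum_{i<j}K(t_i-t_j)+m\sum_i(e^{t_i}-a_mt_i),\qquad a_m=d/m^2 .\tag{7}$$
The function $H$ is strictly convex on this set. We have $K(t)\ge-(\frac12+\varepsilon)|t|-C_\varepsilon$ and $ma_m=\alpha+1+\frac{m-1}2$. Thus $e^{-H}$ decays exponentially, and the ensemble is normalizable.

If $K$ were convex with $A(\infty)\neq1/2$, then $A(\infty)>1/2$ because $xf'\le f$. The integral over $t_m\to-\infty$ would then diverge for $\alpha=-1/2$ and large $m$. This justifies the remark on finite volume in the introduction.

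We study the limit
$$m\to\infty,\qquad a_m\to a\in[1/2,\infty).\tag{8}$$
Equivalently, $\alpha/m\to a-1/2$.

### 3.1. Christoffel–Darboux formula for the Green kernel

Consider the quadratic form with symbol $\sigma$,
$$Q(v,v)=\int v^2\,dt+\frac12\iint K''(t-s)\big(v(t)-v(s)\big)^2\,dt\,ds .$$
It is equivalent to the squared norm of $H^{1/2}(\mathbb R)$. Let $I=(t_-,t_+)$ with $-\infty\le t_-<t_+<\infty$. Let $\mathcal H_I$ be the subspace of functions vanishing outside $I$; the space $C_c^\infty(I)$ is dense in it. The Green operator $\mathcal G_I:L^2(I)\to\mathcal H_I$ is defined by
$$Q(\mathcal G_I\varphi,v)=\int_I\varphi v\,dt\qquad(v\in\mathcal H_I).$$
Convolutions with $A$ are understood as principal values.

**Lemma 4.** *The function $u=\mathcal G_Ie^t$ is nonnegative, bounded and integrable. It is bounded away from zero on compact subsets of $I$, and*
$$A*u=e^t-\frac{\int e^su\,ds}{\int u\,ds}\quad\text{almost everywhere on }I.\tag{9}$$

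*Proof.* Testing the defining equation with the negative part of $\mathcal G_I\varphi$ shows that $\mathcal G_I$ preserves positivity. Testing with $(\mathcal G_I\varphi-\|\varphi\|_\infty)^+$ shows that it contracts $L^\infty$. By symmetry it also contracts $L^1$.

For $w\in C_c^\infty(I)$ we have $Q(w,v)=\int(\mathcal Qw)v$, where
$$\mathcal Qw(t)=w(t)+\int_0^\infty K''(s)\big(2w(t)-w(t-s)-w(t+s)\big)ds=(A*w')(t).$$
The last equality is an integration by parts that uses $A(\infty)=1/2$.

If $w\ge0$, then $\mathcal Qw$ is bounded and is nonpositive outside the support of $w$. So $\mathcal Q(\varepsilon w)\le e^t$ on $I$ for small $\varepsilon$, which gives $u\ge\varepsilon w$.

The formula for $\mathcal Q$ also shows that $(A*u)'=e^t$ on $I$ in the sense of distributions. The constant in (9) is determined by $\int(A*u)u=0$, which holds because $A$ is odd. ∎

Define the Green kernel
$$B(k,l)=\int_Ie^{kt}\,\mathcal G_Ie^{lt}\,dt$$
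for real $k,l$, taken positive if $t_-=-\infty$. Define the Wiener–Hopf factor
$$\Phi(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{z\ln\sigma(\xi)}{z^2+\xi^2}\,d\xi\Big),\qquad\operatorname{Re}z>0.\tag{10}$$

**Proposition 2.** *If $t_-=-\infty$, then*
$$B(k,l)=\frac{e^{(k+l)t_+}}{(k+l)\Phi(k)\Phi(l)} .\tag{11}$$
*For every $I$ and $k,l>0$,*
$$B(k,l)-\frac{B(k,1)B(l,1)}{B(1,1)}=\frac{(k-1)(l-1)}{(k+1)(l+1)}\Big(B(k,l)-\frac{B(k,-1)B(l,-1)}{B(-1,-1)}\Big),\tag{12}$$
*where the last fraction is omitted if $t_-=-\infty$.*

*Proof.* Write $\hat v(z)=\int e^{zt}v(t)\,dt$. Then $B$ is the reproducing kernel of the space $\{\hat v:v\in\mathcal H_I\}$ with the norm given by $Q$.

For (11), we may translate so that $t_+=0$. The function $\ln|\Phi|^2$ is the Poisson integral of $\ln\sigma$. Thus $|\Phi(i\xi)|^2=\sigma(\xi)$, $\Phi(0+)=1$, and $|\Phi(z)|^2\asymp|1+z|$. By the Paley–Wiener theorem, $v\mapsto\Phi\hat v$ is unitary from $\mathcal H_I$ onto the Hardy space of the right half-plane. That space has reproducing kernel $1/(z+\bar z')$, which proves (11). Substitution then gives (12) for the half-line.

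Now let $I$ be bounded and suppose $\hat v(1)=0$. The function $w(t)=\int_t^\infty e^{s-t}v(s)\,ds$ vanishes outside $I$, and the transform of $v+2w$ is $\frac{z+1}{z-1}\hat v(z)$. This multiplier has modulus one on the imaginary axis. It therefore maps the subspace $\{\hat v(1)=0\}$ isometrically into $\{\hat v(-1)=0\}$. The reflected construction shows that the map is onto. Equation (12) is the resulting relation between the reproducing kernels of these two subspaces. ∎

**Lemma 5.** *For each $a\ge1/2$ there is an interval $I$ for which $\int u\,dt=1$ and $\int e^tu\,dt=a$. For $a=1/2$ one can take $I=(-\infty,\ln\Phi(1))$, and for $a>1/2$ a bounded interval.*

*Proof.* Translating $I$ by $s$ multiplies the two integrals by $e^s$ and $e^{2s}$. It therefore suffices to make the ratio $\int e^tu/(\int u)^2$ equal to $a$. The case $a=1/2$ follows from (11).

For $I=(-\ell,0)$, the function $u$ is the $Q$-orthogonal projection onto $\mathcal H_I$ of the solution for $(-\infty,0)$. So it depends continuously on $\ell\in(0,\infty]$ in $L^2$, and the ratio is continuous for finite $\ell$. The ratio is at least $e^{-\ell}/\ell$, since $u\le1$. By Fatou's lemma, its upper limit as $\ell\to\infty$ is at most $1/2$. The intermediate value theorem completes the proof. ∎

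Fix this interval and write
$$d\mu=u\,dt,\qquad z_\pm=e^{t_\pm}/a,\qquad\nu_k=\int(e^t/a)^k\,d\mu=B(k,1)/a^k .$$

### 3.2. Limit of spectral moments

Let $\mu_m=m^{-1}\sum_i\delta_{t_i}$. For later use we allow a tilt. Fix $\varphi$ with $\varphi'\in C_c^\infty(\mathbb R)$, and let $\mathbb E_\tau$ refer to the density proportional to $e^{-H_\tau}$, where $H_\tau=H-\tau\sum_i\varphi(t_i)$. This density vanishes when two points coincide. Integration by parts therefore gives
$$\mathbb E_\tau\sum_iv_i\,\partial_iH_\tau=\mathbb E_\tau\sum_i\partial_iv_i\tag{13}$$
for the smooth vector fields $v$ used below, where now $\partial_i=\partial/\partial t_i$.

**Lemma 6.** *In the limit (8), $\mu_m\to\mu$ weakly in probability for every fixed $\tau$. For $\tau=0$, the quantity $\mathbb E\int e^{kt}d\mu_m$ is bounded in $m$ for each $k\ge0$.*

*Proof.* Define $y_1>\dots>y_m$ by $\mu((y_i,\infty))=(i-\frac12)/m$, and take $v_i=\tanh(t_i-y_i)$. By (13), the expectation of
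$$\sum_iv_i\partial_iH=m\sum_i(e^{t_i}-a_m)v_i-\sum_{i<j}A(t_i-t_j)(v_i-v_j)\tag{14}$$
is $O(m)$.

Let $A_\delta(t)=A(t)\mathbf 1_{|t|\ge\delta}$. For $i<j$, put $\Delta=t_i-t_j$ and $\Delta'=y_i-y_j$. Then $v_i-v_j$ has the sign of $\Delta-\Delta'$, and $|v_i-v_j|\le\min(|\Delta-\Delta'|,2)$. Consequently
$$A(\Delta)(v_i-v_j)\le A_\delta(\Delta')(v_i-v_j)+5\cdot\mathbf 1_{\Delta'<\delta}.$$
For $\Delta'\ge\delta$ this is the monotonicity of $A$. For $\Delta'<\delta$, the left side is either nonpositive or at most $(2/\Delta+3/2)\min(\Delta,2)\le5$.

Since $A_\delta$ has bounded variation, $m^{-1}\sum_jA_\delta(t-y_j)\to A_\delta*u(t)$ uniformly in $t$. Dividing (14) by $m^2$, we obtain
$$\limsup_{m\to\infty}\mathbb E_\tau\frac1m\sum_i(e^{t_i}-e^{y_i})\tanh(t_i-y_i)\le\int|e^t-a-A_\delta*u|\,d\mu+5\,\mu^{\otimes2}(|t-s|\le\delta).$$
As $\delta\to0$, the difference $A*u-A_\delta*u$ tends to $0$ in $L^2(\mathbb R)$, by the convergence of truncated Hilbert transforms. The right side therefore tends to $0$ by (9).

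The summands on the left are nonnegative. They are bounded away from zero when $|t_i-y_i|\ge\varepsilon$ and $y_i\ge-1/\varepsilon$. Hence, for each $\varepsilon>0$, the fraction of indices with $|t_i-y_i|\ge\varepsilon$ tends to zero in probability. This proves the first claim.

For the second, take $v_i=e^{kt_i}$ in (13) and use $A(t)(1-e^{-kt})\le2k+3/2$ for $t>0$. This gives
$$\mathbb E\int e^{(k+1)t}d\mu_m\le\Big(a_m+\frac km+2k+\frac32\Big)\mathbb E\int e^{kt}d\mu_m ,$$
and the claim follows by induction and Hölder's inequality. ∎

**Theorem 2.** *Let $f$ be admissible. In the limit (8), the empirical distribution of $m\lambda_1,\dots,m\lambda_m$ converges weakly in probability to the law of $e^t/a$ under $\mu$, whose support is $[z_-,z_+]$. For every real $k>0$,*
$$m^{k-1}\,\mathbb E\operatorname{tr}\rho^k\to\nu_k .$$
*If $\alpha=o(m)$, then $z_-=0$, $z_+=2\Phi(1)$, and*
$$\nu_k=\frac{(2\Phi(1))^k}{(k+1)\Phi(k)} .\tag{15}$$

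*Proof.* We have $m\lambda_i=m^2e^{t_i}/\theta$, where $\theta/m^2\to a$ in probability. Also
$$\mathbb E\operatorname{tr}\rho^k=\frac{\Gamma(d)}{\Gamma(d+k)}\,\mathbb ER_k .$$
Lemma 6 gives both limits, and (15) follows from (11) and Lemma 5. ∎

In particular, the interval in Lemma 5 is unique.

### 3.3. Fluctuations of spectral moments

Define
$$V(\varphi)=\int_I\varphi'\,\mathcal G_I\varphi'\,dt\le\|\varphi'\|^2_{L^2(I)} .$$
We will bound the variance of $\sum_i\varphi(t_i)$ from below and from above by two variational problems, both with value $V(\varphi)$. The first involves
$$\mathcal E(g)=\int e^tg^2\,d\mu+\frac12\iint K''(t-s)\big(g(t)-g(s)\big)^2\,d\mu\,d\mu .$$
For the second, let $j(t,s)$ be continuous and antisymmetric, with compact support disjoint from the diagonal. For a probability measure $\pi$ on $\mathbb R$, put
$$j_\pi(t)=\int K''(t-s)j(t,s)\,d\pi(s),\qquad J(j,\pi)=\int e^{-t}(\varphi'-j_\pi)^2\,d\pi+\frac12\iint K''j^2\,d\pi\,d\pi .$$

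**Lemma 7.** *If $\varphi'\in C_c^\infty(\mathbb R)$, then*
$$\sup_{g\in C_c^\infty(I)}\Big(2\int\varphi'g\,d\mu-\mathcal E(g)\Big)=V(\varphi)\ge\inf_jJ(j,\mu).$$

*Proof.* Call the supremum $V_0$. Let $V_1$ be the same supremum over all measurable $g$ with $\mathcal E(g)<\infty$.

*Step 1: $V_0\le V\le V_1$.* With a tilde denoting evaluation at $s$ instead of $t$, we have
$$(gu-\tilde g\tilde u)^2=(u-\tilde u)(g^2u-\tilde g^2\tilde u)+u\tilde u(g-\tilde g)^2 .$$
For bounded $g\in H^{1/2}$ we also have $Q(u,g^2u)=\int e^tg^2\,d\mu$. Together these give $Q(gu,gu)=\mathcal E(g)$.

Now $V=\sup_w\big(2\int\varphi'w-Q(w,w)\big)$, where $w$ may range over either $\mathcal H_I$ or $C_c^\infty(I)$. Taking $w=gu$ shows $V_0\le V$. For $w\in C_c^\infty(I)$, the function $g=w/u$ is bounded and belongs to $H^{1/2}$ by Lemma 4. This shows $V\le V_1$.

*Step 2: $V_1=V_0$.* It suffices to approximate any $g$ of finite energy by elements of $C_c^\infty(I)$ in the norm $\mathcal E^{1/2}$. By truncation we may assume that $g$ is bounded.

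For each end of $I$ there are smooth functions $0\le\eta_N\le1$, equal to $1$ near that end and tending to $0$ pointwise on $I$, such that
$$\iint K''(t-s)\big(\eta_N(t)-\eta_N(s)\big)^2\,d\mu\,d\mu\to0 .$$
At a finite end this holds because $u$ is bounded and points have zero $H^{1/2}$ capacity. At $-\infty$, take translates of a fixed smooth step and use dominated convergence with $u\in L^1\cap L^\infty$.

Dominated convergence then gives $\mathcal E(\eta_Ng)\to0$, so we may assume that $g$ has compact support in $I$. Since $u$ is locally bounded below, $g\in H^{1/2}$. Since $\mathcal E(g)\le C\,Q(g,g)$, mollification completes the approximation.

*Step 3: $\inf J\le V_1$.* Consider the Hilbert space of pairs $(g,j)$, with $j$ antisymmetric and squared norm $\int e^tg^2d\mu+\frac12\iint K''j^2d\mu\,d\mu$. The pairs $(e^{-t}(\varphi'-j_\mu),j)$ form an affine subspace and have squared norms $J(j,\mu)$. Let $(g_*,j_*)$ be the element of least norm in its closure.

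This element is orthogonal to every pair $(-e^{-t}j_\mu,j)$. That forces $j_*(t,s)=g_*(t)-g_*(s)$ almost everywhere for the measure $K''d\mu\,d\mu$, so $\inf J=\mathcal E(g_*)$. Its inner product with $(e^{-t}\varphi',0)$ equals its squared norm, so $\int\varphi'g_*\,d\mu=\mathcal E(g_*)$. Therefore
$$\inf J=2\int\varphi'g_*\,d\mu-\mathcal E(g_*)\le V_1 .\qquad∎$$

**Theorem 3.** *Let $f$ be admissible, and let $\varphi$ be smooth with $|\varphi'(t)|\le C(e^{t/2}+e^{Nt})$ for some $N\ge1$. In the limit (8), the statistic $F=\sum_i\varphi(t_i)$ satisfies*
$$F-\mathbb EF\Longrightarrow\mathcal N(0,V(\varphi)),\qquad\operatorname{Var}F\to V(\varphi).$$
*In particular, the centred variables $(m/d)^kR_k$, for real $k\ge1/2$, converge jointly to Gaussian variables with covariance*
$$\frac{kl}{2a(k+l)}\Big((k+1)(l+1)\nu_k\nu_l-(k-1)(l-1)(z_-z_+)^{k+l}\nu_{-k}\nu_{-l}\Big).\tag{16}$$
*The second term is omitted when $a=1/2$.*

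*Proof.* First let $\varphi'\in C_c^\infty(\mathbb R)$. We show that $\operatorname{Var}_\tau F\to V(\varphi)$ for every $\tau$.

*Upper bound.* We use the Brascamp–Lieb inequality [19]. For a density proportional to $e^{-H_\tau}$ on a convex domain, with positive definite Hessian, it states that
$$\operatorname{Var}_\tau F\le\mathbb E_\tau\langle\nabla F,(\nabla^2H_\tau)^{-1}\nabla F\rangle .$$
Here $\nabla^2H_\tau\ge(1-C|\tau|/m)\nabla^2H$. By (7),
$$\langle\nabla F,(\nabla^2H)^{-1}\nabla F\rangle=\sup_g\Big(2\int\varphi'g\,d\mu_m-\int e^tg^2d\mu_m-\frac12\iint_{t\ne s}K''(t-s)\big(g(t)-g(s)\big)^2d\mu_m\,d\mu_m\Big).$$
Insert $(g(t)-g(s))^2\ge2j(t,s)(g(t)-g(s))-j(t,s)^2$ and maximize over $g$ pointwise. This bounds the supremum by $J(j,\mu_m)$.

The functional $J(j,\cdot)$ is bounded and weakly continuous. Lemmas 6 and 7 therefore give $\limsup\operatorname{Var}_\tau F\le V(\varphi)$. The choice $j=0$ also shows that the variances are bounded for large $m$, locally uniformly in $\tau$.

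*Lower bound.* For $g\in C_c^\infty(I)$, put
$$\mathcal D=\frac1m\sum_ig(t_i)\partial_i,\qquad Z=\mathcal DH_\tau-\frac1m\sum_ig'(t_i).$$
The function $Z$ is smooth and bounded. By (13), $\mathbb E_\tau Z=0$, $\mathbb E_\tau[ZF]=\mathbb E_\tau[\mathcal DF]$, and $\mathbb E_\tau Z^2=\mathbb E_\tau[\mathcal DZ]$. Write $\mathbf g=(g(t_i))_i$. One more use of (13), with $v_i=(gg')(t_i)$, gives
$$\mathbb E_\tau Z^2=\frac1{m^2}\,\mathbb E_\tau\Big[\langle\mathbf g,\nabla^2H_\tau\,\mathbf g\rangle+\sum_ig'(t_i)^2\Big].$$
The kernel $K''(t-s)(g(t)-g(s))^2$ extends to a bounded continuous function on $\mathbb R^2$. So $\mathbb E_\tau Z^2\to\mathcal E(g)$ by Lemma 6. Consequently
$$\operatorname{Var}_\tau F\ge2\,\mathbb E_\tau[ZF]-\mathbb E_\tau Z^2\to2\int\varphi'g\,d\mu-\mathcal E(g),$$
and Lemma 7 gives $\liminf\operatorname{Var}_\tau F\ge V(\varphi)$.

The two bounds imply, for every real $\tau$,
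$$\ln\mathbb Ee^{\tau(F-\mathbb EF)}=\int_0^\tau(\tau-s)\operatorname{Var}_sF\,ds\to\frac{\tau^2}2V(\varphi).$$
This proves the theorem when $\varphi'$ has compact support.

For general $\varphi$, multiply $\varphi'$ by a smooth cutoff equal to $1$ on $[-R,R]$. By the Brascamp–Lieb inequality, the variance of the discarded statistic is at most
$$\mathbb E\int_{|t|>R}e^{-t}\varphi'^2\,d\mu_m\le C\,\mathbb E\int_{|t|>R}(1+e^{2Nt})\,d\mu_m .$$
By Lemma 6, this tends to $0$ when $m\to\infty$ and then $R\to\infty$. Since $V$ is continuous for $\varphi'\in L^2(I)$, both conclusions extend to $\varphi$.

Joint convergence follows by taking linear combinations. The limiting covariance of the variables $(m/d)^kR_k$ is $klB(k,l)/a^{k+l}$. For bounded $I$, reflection about its midpoint gives
$$B(k,-1)=e^{(k-1)(t_-+t_+)}B(-k,1).\tag{17}$$
Solving (12) for $B(k,l)$ and using (17) yields (16). ∎

## 4. Application to entanglement entropy

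By Nielsen's theorem [27], a bipartite pure state with spectrum $\lambda$ can be converted into one with spectrum $\lambda'$ by local operations and classical communication exactly when $\lambda\prec\lambda'$. Under the coupling of Theorem 1, the Bures–Hall state can thus be converted with certainty into the state drawn from any other monotone metric. For averages we obtain the following bounds, where $\psi_0$ is the digamma function.

**Proposition 3.** *Let $n\ge m\ge2$ be integers and let $\alpha=n-m-1/2$. Every normalizable $f$-ensemble satisfies*
$$\mathbb ES\le\psi_0\Big(mn-\frac{m^2}2+1\Big)-\psi_0\Big(n+\frac12\Big),\qquad\mathbb E\operatorname{tr}\rho^2\ge\frac{4n^2+2mn-m^2+1}{2n(2mn-m^2+2)} .$$
*Equality in either bound holds only for the Bures metric.*

*Proof.* The right sides are the Bures–Hall averages [4, 5, 8]. Both $-S$ and $\operatorname{tr}\rho^2$ are strictly Schur-convex, so the inequalities follow from Theorem 1. Equality forces $\lambda^{\rm BH}=\lambda^f$ almost surely, so that $G_f$ is constant. Each pair factor of $G_f$ is ratio-increasing and must then be constant too. Hence $f(x)=(1+x)/2$. ∎

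In the same way, Theorem 1 proves the ordering of the three mean entropies found in [9, 10] for every $m$ and every $\alpha>-1$.

**Theorem 4.** *Let $f$ be admissible. In the limit (8),*
$$\mathbb ES=\ln m-\frac{\partial\nu_k}{\partial k}\Big|_{k=1}+o(1),$$
$$\sqrt d\,(S-\mathbb ES)\Longrightarrow\mathcal N\Big(0,\frac{1-\eta^2}4\Big),\qquad d\operatorname{Var}S\to\frac{1-\eta^2}4 .$$
*Here $\eta=z_-z_+\nu_{-1}\in(0,1)$ if $a>1/2$, and $\eta=0$ if $a=1/2$. In particular, if $\alpha=o(m)$, then (3) and (4) hold and $m^2\operatorname{Var}S\to1/2$ for every admissible metric.*

*Proof.* Let $Y=\sum_ie^{t_i}=\theta/m$. This variable is independent of $S$ and has mean $\bar Y=ma_m$. We have
$$\sum_it_ie^{t_i}=Y\ln Y-YS.\tag{18}$$
Taking expectations and using Lemma 6 gives
$$c_m:=\ln\bar Y-\mathbb ES\to c:=\frac1a\int te^t\,d\mu .$$
Since $c-\ln a=\partial_k\nu_k|_{k=1}$, this is the formula for the mean.

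For $a=1/2$, equation (15) shows that this derivative equals $\ln2-\frac12+\ln\Phi(1)-\Phi'(1)/\Phi(1)$. Inserting (10) gives (3).

For the fluctuations, rearrange (18) as
$$\sum_i(t_i-1-c_m)e^{t_i}+\bar Y=-Y(S-\mathbb ES)+\Big(Y\ln\frac Y{\bar Y}-Y+\bar Y\Big).$$
The last bracket lies between $0$ and $(Y-\bar Y)^2/\bar Y$, so its $L^2$ norm is $O(1/m)$. Since $\operatorname{Var}Y=a_m$ is bounded, replacing $c_m$ by $c$ changes the centred left side by $o(1)$ in $L^2$.

Apply Theorem 3 with $\varphi(t)=(t-1-c)e^t$. It shows that $Y(S-\mathbb ES)$ is asymptotically a centred Gaussian of variance $V(\varphi)$, and that $\mathbb EY^2\cdot\operatorname{Var}S\to V(\varphi)$.

It remains to compute $V(\varphi)$. We have $\varphi'=(t-c)e^t$ and $c=\partial_kB(k,1)|_{k=1}/B(1,1)$. So $V(\varphi)$ is the mixed derivative $\partial_k\partial_l$ of the left side of (12) at $k=l=1$. On the right side, only the derivative of the factor $(k-1)(l-1)$ survives. Using $B(1,1)=a$ and (17), we get
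$$V(\varphi)=\frac14\Big(B(1,1)-\frac{B(1,-1)^2}{B(-1,-1)}\Big)=\frac a4(1-\eta^2),$$
where the fraction is absent when $a=1/2$. The strict Cauchy–Schwarz inequality for $\mathcal G_I$ gives $\eta<1$.

Finally, $Y^2/d\to a$ in probability and $\mathbb EY^2/d\to a$, which gives the stated limits. When $a=1/2$, we have $d\sim m^2/2$. ∎

Formula (11) explains the universality. The limit of $d\operatorname{Var}S$ is $\partial_k\partial_l\ln B(k,l)$ at $k=l=1$. The metric enters $\ln B$ only through terms that depend on $k$ or on $l$ alone, and the mixed derivative removes them. For the Bures–Hall ensemble with $n=m$, the value $1/(2m^2)$ agrees with the exact variance in [6].

## Appendix A. Wiener–Hopf factors of particular metrics

The function $-\ln(e^t-1)$ is convex on $(0,\infty)$. Hence $f$ is admissible whenever $\ln f(e^t)$ is convex and $xf'(x)/f(x)\to1$ as $x\to\infty$. This covers:

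- the power means $((1+x^p)/2)^{1/p}$ with $0<p\le1$;
- the BKM function $(x-1)/\ln x=\int_0^1x^s\,ds$;
- finite convex combinations of these.

The Wigner–Yanase–Dyson functions are
$$f(x)=\frac{pq\,(x-1)^2}{(x^p-1)(x^q-1)},\qquad0<p<1,\quad q=1-p .$$
They have $A(t)=\frac p2\coth\frac{pt}2+\frac q2\coth\frac{qt}2$, so they are admissible as well.

The terms $\frac p2\coth\frac{pt}2$, $\frac12\tanh\frac t2$ and $1/t$ in $A$ contribute $\pi\xi\coth(\pi\xi/p)$, $\pi\xi/\sinh\pi\xi$ and $\pi|\xi|$ to $\sigma$, respectively. The factor $\Phi$ is the unique analytic function on the right half-plane that is positive on $(0,\infty)$ and satisfies $|\Phi(z)|^2\asymp|1+z|$ and $|\Phi(i\xi)|^2=\sigma(\xi)$. The expressions below are therefore verified by Stirling's formula and the reflection formula. They refer to $\alpha=o(m)$.

*Bures metric.* Here $A(t)=\coth\frac t2-\frac12\tanh\frac t2$, and
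$$\Phi(z)=\Big(\frac{3\sqrt3}2\Big)^z\frac{\Gamma(1+z)\,\Gamma(\frac{1+z}2)}{\Gamma(\frac{1+3z}2)},\qquad\nu_k=\frac{2^k\,\Gamma(\frac{1+3k}2)}{\Gamma(k+2)\,\Gamma(\frac{1+k}2)},\qquad c_f=\ln2 .$$
The values $\nu_2=5/2$ and $c_f=\ln 2$ agree with the exact formulas in [8].

*BKM metric.* Here $A(t)=\frac1t+\frac12\coth\frac t2$, and
$$\Phi(z)=\Big(\frac ez\Big)^z\Gamma(1+z),\qquad\nu_k=\frac{(2k)^k}{\Gamma(k+2)},\qquad c_f=\gamma+\ln2-\frac12,$$
where $\gamma$ is Euler's constant. These agree with [9].

*Wigner–Yanase–Dyson metrics.* Put
$$\beta(z)=\frac{\Gamma(1+z/p+z/q)}{\Gamma(1+z/p)\,\Gamma(1+z/q)} .$$
Then
$$\Phi(z)=\frac{(q^{-1/p}p^{-1/q})^z}{\beta(z)},\qquad\nu_k=\frac{\beta(k)}{k+1}\Big(\frac2{\beta(1)}\Big)^k,\qquad c_f=\ln\frac2{\beta(1)}-\frac12+\frac{\beta'(1)}{\beta(1)} .$$
The Wigner–Yanase metric, $p=1/2$, has $c_f=11/6-\ln3\approx0.735$. This lies between the Bures value $0.693$ and the BKM value $0.770$.

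## References

[1] Page D N 1993 *Phys. Rev. Lett.* **71** 1291

[2] Huang Y and Wei L 2025 Cumulant structures of entanglement entropy, arXiv:2502.05371

[3] Hall M J W 1998 *Phys. Lett. A* **242** 123

[4] Sarkar A and Kumar S 2019 *J. Phys. A: Math. Theor.* **52** 295203

[5] Wei L 2020 *J. Phys. A: Math. Theor.* **53** 235203

[6] Wei L 2020 *Phys. Rev. E* **102** 062128

[7] Wei L-F, Huang Y and Wei L 2025 Skewness of von Neumann entropy over Bures-Hall random states, arXiv:2506.06663

[8] Wei L-F, Huang Y and Wei L 2026 Spectral moments of Bures-Hall ensemble and applications to entanglement entropy, arXiv:2602.00955

[9] Miller H J D 2025 Entropy-based random quantum states, arXiv:2511.01988

[10] Sohail and Wei L 2026 Average entropy of Bogoliubov-Kubo-Mori random state ensemble, arXiv:2606.17960

[11] Petz D 1996 *Linear Algebra Appl.* **244** 81

[12] Andai A 2006 *J. Phys. A: Math. Gen.* **39** 13641

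[13] Harris T E 1977 *Ann. Probab.* **5** 451

[14] Herbst I and Pitt L 1991 *Probab. Theory Relat. Fields* **87** 275

[15] Dawson D A and Li Z 2012 *Ann. Probab.* **40** 813

[16] Forrester P J, Liu D-Z and Zinn-Justin P 2015 *Nonlinearity* **28** 2265

[17] de Branges L 1968 *Hilbert Spaces of Entire Functions* (Prentice-Hall)

[18] Johansson K 1998 *Duke Math. J.* **91** 151

[19] Brascamp H J and Lieb E H 1976 *J. Funct. Anal.* **22** 366

[20] Naddaf A and Spencer T 1997 *Commun. Math. Phys.* **183** 55

[21] Boursier J 2021 Optimal local laws and CLT for the circular Riesz gas, arXiv:2112.05881

[22] Borot G, Guionnet A and Kozlowski K K 2015 *Int. Math. Res. Not.* **2015** 10451

[23] Breuer J and Duits M 2017 *J. Amer. Math. Soc.* **30** 27

[24] Ethier S N and Kurtz T G 1986 *Markov Processes: Characterization and Convergence* (Wiley)

[25] Revuz D and Yor M 1999 *Continuous Martingales and Brownian Motion* 3rd edn (Springer)

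[26] Kamae T, Krengel U and O'Brien G L 1977 *Ann. Probab.* **5** 899

[27] Nielsen M A 1999 *Phys. Rev. Lett.* **83** 436
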